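\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}

\title{Sharp convergence rates for the\\ competing symmetries iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the speed of the competing symmetries iteration of Carlen and Loss in every dimension $n\ge2$. The convergence is exponential exactly when the first iterate has higher integrability on the sphere, and for bounded data the optimal ratio is $1/n$. We also prove that the iterates of any nonnegative function in $\dot H^\alpha(\R^n)$, with $0<\alpha\le1$ and $\alpha<n/2$, converge strongly in $\dot H^\alpha(\R^n)$.
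\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We investigate the iteration by which Carlen and Loss \cite{CL} identified the optimizers of conformally invariant inequalities. Let $n\ge 2$, $1\le p<\infty$ and $m:=n/p$, and set
\[
h(x):=\frac{2}{1+|x|^2},\qquad \xi(x):=\Big(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Big)\in\Sp^n\qquad (x\in\R^n).
\]
The formula $f=h^m\,F\circ\xi$ defines an isometry between $L^p(\R^n)$ and $L^p(\Sp^n)$, and we call $F$ the lift of $f$. Let $Uf$ be the function whose lift is $F(\xi_1,\dots,\xi_{n-1},-\xi_{n+1},\xi_n)$, so that $U$ is a quarter turn of the sphere. The iteration alternates $U$ with the symmetric decreasing rearrangement:
\begin{equation}\label{iter}
f_0:=f\ge0,\qquad f_{k+1}:=(Uf_k)^* .
\end{equation}
Each of the two operations destroys the symmetry produced by the other, and the theorem of Carlen and Loss states that $f_k$ converges in $L^p$ to a multiple of $h^m$.

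A conformally invariant functional which improves under rearrangement also improves along \eqref{iter}. This gives a direct proof of Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}, of the sharp Sobolev inequality and of their logarithmic endpoints (see \cite{CL,CL2} and \cite[Chapter 4]{LL}). More recently, the iteration has replaced concentration-compactness in the proofs of stability estimates with explicit constants, by Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} and by Chen, Lu and Tang \cite{CLT}.

The convergence theorem leaves two questions unanswered. The first is how fast the iterates converge. The proof in \cite{CL} uses Helly's selection principle, and we are not aware of any rate, even for smooth data. The second is whether they converge in the energy norm. For the Sobolev inequality it is known that $f_k$ converges in $L^{2n/(n-2)}$ and that $\|\nabla f_k\|_2$ is nonincreasing (see \cite[Section 3.2]{DEFFL2}), but this does not identify the limit of the energies. For this reason the proof in \cite{DEFFL} has to treat separately the possibility that the iterates remain forever at a definite $\dot H^1$ distance from the optimizers \cite[Lemma 3.5]{DEFFL}.

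Rates are available for several related procedures. Klartag \cite{Kl} obtained them for suitably chosen Minkowski and Steiner symmetrizations of convex bodies, Coupier and Davydov \cite{CD} for random ones, and Burchard and Fortier \cite{BF} for random polarizations. Fish, Nazarov, Ryabogin and Zvavitch \cite{FNRZ} proved by linearization that the ball attracts nearby bodies under the intersection body operator. A different iteration for the Hardy--Littlewood--Sobolev inequality, by alternating maximization, is studied by Lu \cite{Lu}. These results do not cover \eqref{iter}, in which the distribution function changes at every step.

Here we answer both questions. Our main result, Theorem \ref{main}, shows that the speed is governed by the number $\beta:=2^{-n(q-p)/p^2}$, where $q$ is the supremum of the exponents $r$ for which the lift of $f_1$ belongs to $L^r(\Sp^n)$. If $\beta\ge1/n$, the exponential rate of $\|f_k-\lim_j f_j\|_p$ is exactly $\beta$. If $\beta<1/n$, the error multiplied by $(-n)^k$ converges to a multiple of a spherical harmonic of degree two. In Theorem \ref{energy} we prove strong convergence in $\dot H^\alpha$ for all data in that space. In particular, the possibility considered in \cite{DEFFL} never occurs.

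\subsection{Two mechanisms of decay}
Close to the limit one expects the rearrangement to act as an average over spheres. The linearization of \eqref{iter} should then be the operator $K$ of Carlen, Carvalho and Loss \cite{CCL}, whose leading nontrivial eigenvalue is $-1/n$. The difficulty is that the iterates have no regularity a priori, and that the rearrangement is genuinely nonlinear near the maximum point of $h$. We use the fact that, after the quarter turn, the perturbation is a function of one coordinate and $h$ is a function of another. The distribution function can therefore be expanded without differentiating the perturbation. The expansion degenerates at the maximum point, but the error committed there is almost invisible at the next step, and two consecutive steps can be linearized uniformly.

A high peak behaves differently. The quarter turn carries it from the origin, where $h=2$, to the unit sphere, where $h=1$, and the rearrangement carries it back. At every step its width is thus doubled and its height, in suitable units, is halved. This produces the rate $\beta$. The same mechanism brings down the energy stored in the peaks, until it reaches the levels at which the iteration has a regularizing effect.

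Between the two regimes we use compactness, together with the theorem of Carlen and Loss. Combining compactness with an estimate near the round state is a standard scheme; see for instance \cite{MPS}, where it gives the exponential convergence of a discrete geometric flow.

\subsection{Comments and open questions}
The ratios in Theorem \ref{main} are explicit, but the multiplicative constants are not, because of the compactness step. It would be interesting to know how they depend on the dimension.

We show that the coefficient of the spherical harmonic is nonzero for some smooth data, so that the ratio $1/n$ cannot be improved. We do not know whether this is the generic situation. Finally, while the strong convergence in $\dot H^\alpha$ is proved for $n\ge2$, we obtain the optimal rate in this norm only for bounded data and $n\ge3$.

\subsection{Structure of the paper}
Section 1 contains the linearization theorem and the local decay estimate which follows from it. In Section 2 we examine one step of the iteration far from equilibrium. The main theorems are stated and proved in Section 3.

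\section{A linearization theorem for nearly constant profiles}

We first fix some notation. Unless stated otherwise, $C$ and the constants implicit in $O(\cdot)$ depend only on $n$. We write $B_r$ for the ball of radius $r$ centred at the origin, and we regard radial functions also as functions of $r=|x|$. For a nonnegative $w$ we set $w^*(x):=\inf\{t\ge0:|\{w>t\}|\le|B_{|x|}|\}$, so that
\begin{equation}\label{rearr}
w^*(x)>t\quad\Longleftrightarrow\quad |\{w>t\}|>|B_{|x|}| .
\end{equation}
The rearrangement preserves order and distribution functions, and commutes with positive powers and with $w\mapsto(w-t)_+$. It is nonexpansive in $L^r$ for $1\le r<\infty$, and it does not increase the Lipschitz constant (see \cite{Ba,LL}).

We denote the last two coordinates of $\xi$ by
\[
a(x):=h(x)x_n,\qquad s(x):=h(x)-1 .
\]
They satisfy $a^2+s^2\le1$. Under the probability measure $h^n\,dx/|\Sp^n|$ they have the same law $\nu$, whose density is proportional to $(1-s^2)^{(n-2)/2}$. Norms of functions on $(-1,1)$ are taken with respect to $\nu$.

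A \emph{profile} is a nonnegative function $V\in L^n(\nu)$. It is \emph{normalized} if $\int V^n\,d\nu=1$. We define $w_V$, $\mu_V$ and a new profile $TV$ by
\[
w_V(x):=h(x)V(a(x)),\qquad \mu_V(t):=|\{w_V>t\}|,\qquad h(x)\,TV(s(x)):=w_V^*(x).
\]
Thus $T$ is one step of \eqref{iter} for $p=n$ and radial data. It preserves order and $\int V^nd\nu$, it is positively homogeneous, and $T1=1$. In particular $\|TV-1\|_\infty\le\|V-1\|_\infty$. Moreover, for every $p\ge1$,
\begin{equation}\label{nonexp}
\|(TV)^{n/p}-(TW)^{n/p}\|_p\le\|V^{n/p}-W^{n/p}\|_p .
\end{equation}

For $0<y<2$ and $\omega\in\R$ let
\[
R(y):=\sqrt{y(2-y)},\qquad \psi(y):=|\Sp^{n-1}|\,y^{-n}R(y)^{n-2},\qquad
\kappa(\omega):=\frac{|\Sp^{n-2}|}{|\Sp^{n-1}|}(1-\omega^2)_+^{\frac{n-3}2},
\]
where a power of a positive part is understood to vanish where the positive part does. Then $|\{h>y\}|=\int_y^2\psi$, the function $\kappa$ is the probability density of a coordinate on $\Sp^{n-1}$, and $a=R(y)x_n/|x|$ on the sphere $\{h=y\}$. Hence the image of the Lebesgue measure under $x\mapsto(a(x),h(x))$ has density
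\[
g(a,y):=\frac{\psi(y)}{R(y)}\,\kappa\Big(\frac a{R(y)}\Big)
\]
for $0<y<2$. We set $g=0$ for $y\ge2$. It follows that
\begin{equation}\label{mu}
\mu_V(t)=\int_{-1}^1\int_{t/V(a)}^\infty g(a,y)\,dy\,da\qquad(t>0).
\end{equation}

The linearization of $T$ will be the operator
\[
Kv(s):=\int v\big(\sqrt{1-s^2}\,\omega\big)\,\kappa(\omega)\,d\omega .
\]
Its spectrum is classical; see \cite{CCL}, where it is used in the study of Kac's walk. Let
\[
P(s):=\frac{(n+1)s^2-1}{n},\qquad \lambda_4:=\frac3{n(n+2)} .
\]
Let $\Pi_0$ and $\Pi_2$ be the orthogonal projections of $L^2(\nu)$ onto the constants and onto $\R P$, and let $\Pi':=1-\Pi_0-\Pi_2$.

\begin{lemma}\label{spec}
The operator $K$ commutes with these projections, $K1=1$ and $KP=-P/n$. For every bounded $v$ and every $j\ge0$,
\[
\|K^j\Pi'v\|_\infty\le C\lambda_4^j\|v\|_\infty,\qquad \|K^6v\|_\infty\le C\|v\|_1 .
\]
\end{lemma}

\begin{proof}
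The function $Kv$ is the conditional expectation of $v(\xi_n)$ given $\xi_{n+1}$. So $K$ is self-adjoint on $L^2(\nu)$ and a contraction on $L^\infty$. It annihilates odd functions, and for even $l$ it maps $s^l$ to $(1-s^2)^{l/2}\int\omega^l\kappa\,d\omega$. The orthonormal polynomials $p_l$ of $\nu$ are therefore eigenfunctions, with eigenvalues $\lambda_l=0$ for odd $l$ and
\[
\lambda_l=(-1)^{l/2}\prod_{i=0}^{l/2-1}\frac{2i+1}{n+2i}\qquad\text{for even }l .
\]
Along even $l\ge2$, $|\lambda_l|$ is decreasing and bounded by $Cl^{-(n-1)/2}$. The $p_l$ are the zonal harmonics of $\Sp^n$, so $\|p_l\|_\infty^2\le Cl^{n-1}$ \cite[Chapter IV]{SW}. Hence, for $j\ge5$,
\[
\|K^j\Pi'v\|_\infty\le\lambda_4^{j-5}\|v\|_1\sum_{l\ge4}|\lambda_l|^5\|p_l\|_\infty^2\le C\lambda_4^j\|v\|_1 .
\]
Both estimates follow, since $\Pi_0$ and $\Pi_2$ are bounded from $L^1$ to $L^\infty$.
\end{proof}

The main result of this section requires no regularity of the perturbation.

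\begin{theorem}\label{lin}
There exists $\e_0=\e_0(n)>0$ such that, if $V=1+v$ with $|v|\le\e\le\e_0$, then
\begin{align}
|TV(s)-1-Kv(s)|&\le C\e^{3/2}(1-s)^{-1/2}\qquad\text{for all }s\in(-1,1),\label{one}\\
\|T^2V-1-K^2v\|_\infty&\le C\e^{5/4}.\label{two}
\end{align}
\end{theorem}

\begin{proof}
We begin with the estimate
\begin{equation}\label{dil}
\int\big|r^{-1}\kappa(\omega/r)-\kappa(\omega)\big|\,d\omega\le C|1-r|^{1/2}\qquad\text{for }\tfrac12\le r\le2 .
\end{equation}
By scaling we may assume $r<1$. The difference has integral zero, so it suffices to bound either its positive or its negative part. For $n\ge3$ we have $\kappa(\omega/r)\le\kappa(\omega)$, and the positive part has integral at most $1/r-1$. For $n=2$ the difference is nonnegative on $(-r,r)$, and the negative part has integral $\int_{|\omega|>r}\kappa\le C\sqrt{1-r}$. This proves \eqref{dil}. In particular,
\begin{equation}\label{Kzero}
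|Kv(s)-Kv(0)|\le C\e|s|\qquad\text{for }|s|\le\tfrac12 .
\end{equation}

\noindent{\bf Step 1.} (Proof of \eqref{one})
Fix $x\neq0$, and let $s=s(x)$ and $y_0:=h(x)=1+s$. The left-hand side of \eqref{one} is at most $2\e$. We may therefore assume that $1-s\ge C_1\e$, with a dimensional constant $C_1\ge16$ to be chosen.

Let $|z|\le2\e$ and $t:=y_0(1+z)$. Since $|B_{|x|}|=\mu_1(y_0)$, formula \eqref{mu} gives
\[
\mu_V(t)-|B_{|x|}|=\int_{-1}^1\int_{t/V(a)}^{y_0}g(a,y)\,dy\,da,
\qquad y_0-\frac t{V(a)}=y_0\big(v(a)-z+O(\e^2)\big).
\]
All the values of $y$ in this integral satisfy $|y-y_0|\le4\e y_0$. For such $y$, the ratios $\psi(y)/\psi(y_0)$ and $R(y)/R(y_0)$ are $1+O(\e/(1-s))$, and the second lies in $[\frac12,2]$. By \eqref{dil},
\[
\int_{-1}^1|g(a,y)-g(a,y_0)|\,da\le C\psi(y_0)\Big(\frac\e{1-s}\Big)^{1/2}.
\]
We replace $g(a,y)$ by $g(a,y_0)$ and use $\int v(a)g(a,y_0)\,da=\psi(y_0)Kv(s)$. With $E:=\e^{3/2}(1-s)^{-1/2}$ we obtain
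\[
\Big|\frac{\mu_V(t)-|B_{|x|}|}{y_0\psi(y_0)}-\big(Kv(s)-z\big)\Big|\le C_2E,
\]
where $C_2$ does not depend on $C_1$. If $C_1\ge4C_2^2$, the two values $z_\pm:=Kv(s)\pm2C_2E$ satisfy $|z_\pm|\le2\e$. The difference $\mu_V(t)-|B_{|x|}|$ is negative for $z=z_+$ and positive for $z=z_-$. By \eqref{rearr}, $1+z_-\le TV(s)\le1+z_+$, which is \eqref{one}.

\noindent{\bf Step 2.} (Proof of \eqref{two} away from the origin)
Write $TV=1+v_1$, so that $|v_1|\le\e$. The error $e:=v_1-Kv$ is bounded both by $2\e$ and by the right-hand side of \eqref{one}. Taking the geometric mean, $|e(s)|\le C\e^{5/4}(1-s)^{-1/4}$. Hence
\[
\|Ke\|_\infty\le C\e^{5/4}\int(1-|\omega|)^{-1/4}\kappa(\omega)\,d\omega\le C\e^{5/4}.
\]
Set $\delta:=\e^{1/4}$. If $|x|\ge\delta$, then $1-s(x)\ge\delta^2$. Applying \eqref{one} to $TV$, we find at such points
\[
T^2V-1=Kv_1+O(\e^{5/4})=K^2v+O(\e^{5/4}).
\]

\noindent{\bf Step 3.} (Proof of \eqref{two} near the origin)
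Let $c:=1+Kv(0)$. On $B_{2\delta}$ we have $|a|\le4\delta$. So \eqref{one} and \eqref{Kzero} give $|TV(a)-c|\le\eta:=C\e^{5/4}$ there. Therefore, on all of $\R^n$,
\[
(c-\eta)\,h\,1_{B_{2\delta}}\le w_{TV}\le\max\big\{(c+\eta)h,\ (1+\e)\min\{h,h(2\delta)\}\big\}.
\]
The two bounds are radial and nonincreasing, so they also hold for $w_{TV}^*$. Since $\delta^2=\sqrt\e$, for small $\e$ we have $(1+\e)h(2\delta)\le(1-\e)h(\delta)$. Thus the maximum equals $(c+\eta)h$ on $B_\delta$, and $|T^2V(s(x))-c|\le\eta$ for $|x|<\delta$.

At the same points $\sqrt{1-s^2}\le2\delta$, and \eqref{Kzero} gives $K^2v(s)=Kv(0)+O(\e\delta)$. This completes the proof.
\end{proof}

\begin{proposition}[Local decay]\label{local}
There exists $\e_1=\e_1(n)>0$ such that the following holds. If $V$ is a normalized profile with $\e:=\|V-1\|_\infty\le\e_1$, then there is $\gamma\in\R$ such that, for all $k\ge0$,
\[
\|T^kV-1\|_\infty\le C\e\, n^{-k},\qquad
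\|T^kV-1-\gamma(-n)^{-k}P\|_\infty\le C\e\Big(\frac9{10n}\Big)^k .
\]
Moreover, $\|\gamma P-\Pi_2V\|_\infty\le C\e^{3/2}$.
\end{proposition}

\begin{proof}
Let $v_k:=T^kV-1$ and $\sigma_k:=\|v_k\|_\infty$. The sequence $\sigma_k$ is nonincreasing. The normalization gives $|\Pi_0v_k|\le C\sigma_k^2$, so $\sigma_k\le2\|(1-\Pi_0)v_k\|_\infty$ if $\e_1$ is small. By \eqref{two},
\begin{equation}\label{duh}
v_{2j}=K^{2j}v_0+\sum_{i=0}^{j-1}K^{2(j-1-i)}e_i,\qquad\|e_i\|_\infty\le C\sigma_{2i}^{5/4}.
\end{equation}
By Lemma \ref{spec}, $K^j(1-\Pi_0)$ has norm at most $Cn^{-j}$ on $L^\infty$. Thus $y_j:=n^{2j}\sigma_{2j}$ satisfies
\[
y_j\le C_3\e+C_3\sum_{i<j}n^{-i/2}y_i^{5/4}.
\]
If $\e_1$ is small, induction gives $y_j\le2C_3\e$. This proves the first estimate.

Write $\Pi_2v_k=b_kP$. Since $(1-s)^{-1/2}\in L^1(\nu)$, estimate \eqref{one} gives $b_{k+1}=-b_k/n+O(\sigma_k^{3/2})$. Hence $(-n)^kb_k$ has a limit $\gamma$, and
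\[
|(-n)^kb_k-\gamma|\le C\e^{3/2}n^{-k/2}.
\]
The case $k=0$ is the last assertion. Next we apply $\Pi'$ to \eqref{duh}, and to the same formula started from $v_1$. We get
\[
\|\Pi'v_k\|_\infty\le C\e\sum_{i=0}^k\lambda_4^{k-i}n^{-5i/4}\le C\e\Big(\frac9{10n}\Big)^k,
\]
because $n\lambda_4\le3/4$ and $n^{-1/4}\le2^{-1/4}<9/10$. Together with the bounds on $\Pi_0v_k$ and $b_k$, this proves the second estimate.
\end{proof}

\section{The single step}

We now drop the smallness assumption. Let $\ZZ$ be the class of profiles $V$ for which $(1+s)V(s)$ is nondecreasing, that is, for which $h\,V(s(\cdot))$ is symmetric decreasing. This class contains the range of $T$, and it contains $\min\{V,\lambda\}$ whenever it contains $V$. We set
\[
c_n:=\Big(\frac{|\Sp^n|}{|B_1|}\Big)^{1/n},\qquad \tau(V,\lambda):=\int(V^n-\lambda^n)_+\,d\nu .
\]
The first lemma shows that $T$ divides large heights by two, up to a bounded error.

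\begin{lemma}\label{half}
Let $V\in\ZZ$ with $\int V^nd\nu\le1$. For all $k\ge0$ and $\lambda>0$,
\begin{gather}
\|T^kV\|_\infty\le2^{-k}\|V\|_\infty+4c_n,\label{sup}\\
\tau(T^kV,2^{-k}\lambda+4c_n)\le\tau(V,\lambda),\label{tailup}\\
\tau(T^kV,\lambda)\ge\tau\big(V,2^k(\lambda+c_n)\big).\label{taillow}
\end{gather}
\end{lemma}

\begin{proof}
A symmetric decreasing function $u$ with $\int u^n\,dx\le|\Sp^n|$ satisfies $u(x)\le c_n/|x|$. This applies to $w_V^*$ and to $hV(s)$. Since $h|x|=\sqrt{1-s^2}$ and $|s|\le\sqrt{1-a^2}$, we deduce that
\begin{equation}\label{point}
\sqrt{1-a^2}\;V(a)\le c_n,\qquad |h(x)-1|\,V(a(x))\le c_n .
\end{equation}
In particular $w_V\le\|V\|_\infty+c_n$. For $|x|\le2$ it follows that
\[
TV(s(x))=\tfrac12w_V^*(x)+\tfrac12|x|^2w_V^*(x)\le\tfrac12\|V\|_\infty+\tfrac32c_n .
\]
For $|x|\ge2$ we have $|a|\le4/5$, and so $w_V\le\frac53c_nh$ outside $B_2$. By \eqref{rearr} the same bound holds for $w_V^*$ outside $B_2$. Thus $\|TV\|_\infty\le\frac12\|V\|_\infty+2c_n$, and \eqref{sup} follows by iteration.

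Let $W:=\min\{V,\lambda\}$. By monotonicity and \eqref{sup}, $T^kW\le\min\{T^kV,2^{-k}\lambda+4c_n\}$. The left-hand side of \eqref{tailup} is therefore at most
\[
\int\big((T^kV)^n-(T^kW)^n\big)\,d\nu=\int(V^n-W^n)\,d\nu=\tau(V,\lambda).
\]

Finally, since $h\le2$,
\[
|\Sp^n|\,\tau(TV,\lambda)\ge\int\big((w_V^*)^n-(2\lambda)^n\big)_+dx=\int\big(V(a)^n-(2\lambda/h)^n\big)_+h^n\,dx .
\]
Set $\lambda':=2\lambda+c_n$. Where $V(a)>\lambda'$, estimate \eqref{point} gives $h\ge1-c_n/\lambda'=2\lambda/\lambda'$. Hence $\tau(TV,\lambda)\ge\tau(V,2\lambda+c_n)$, and \eqref{taillow} follows by iteration.
\end{proof}

The second lemma shows that the values of $V$ near $\pm1$ have little influence on $TV$, except near $s=1$.

\begin{lemma}\label{poles}
Let $\e,\delta\in(0,\frac12)$, and let $V$ be a profile such that $|V(s)-1|\le\e$ whenever $1-s^2\ge\delta^2$. Then, with $r_0:=C\delta$,
\[
TV\ge e^{-r_0}(1-\e),\qquad TV(s(x))\le e^{r_0}(1+\e)\quad\text{for }|x|\ge r_0,
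\]
and
\[
\|TV\|_\infty\le e^{2r_0}\max\{1+\e,\tfrac12\|V\|_\infty\}.
\]
\end{lemma}

\begin{proof}
On the set $D:=\{x:1-a(x)^2<\delta^2\}$ we have $|h-1|<\delta$. Therefore
\[
|D|\le2^n|\Sp^n|\,\nu(\{1-s^2<\delta^2\})\le|B_{r_0}|
\]
for a suitable $r_0=C\delta\ge\delta$. Outside $D$ we have $(1-\e)h\le w_V\le(1+\e)h$. Since $|B_{r+r_0}|\ge|B_r|+|B_{r_0}|$, it follows from \eqref{rearr} that
\[
w_V^*(r)\ge(1-\e)h(r+r_0)\quad\text{for }r>0,\qquad w_V^*(r)\le(1+\e)h(r-r_0)\quad\text{for }r\ge r_0 .
\]
As $|(\log h)'|\le1$, the first two assertions follow. For $|x|\le r_0$ we use $h\ge2e^{-r_0}$ together with
$w_V\le\max\{2(1+\e),(1+\delta)\|V\|_\infty\}$.
\end{proof}

The last lemma describes the regularizing effect of $T$. Changing variables in \eqref{mu}, we see that $\mu_V$ is locally absolutely continuous on $(0,\infty)$, with
\[
-\mu_V'(t)=\psi_V(t):=\int_{\{V>0\}}g\Big(a,\frac t{V(a)}\Big)\frac{da}{V(a)} .
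\]
For $0<t<2$ the substitution $a=R(t)\omega$ gives
\begin{equation}\label{ratio}
\frac{\psi_V(t)}{\psi(t)}=\frac{|\Sp^{n-2}|}{|\Sp^{n-1}|}\int_{\{|a|<1,\ V(a)>0\}}V(a)^{n-1}\big(Q(a)-\omega^2\big)_+^{\frac{n-3}2}d\omega,
\qquad Q:=\frac{2-t/V}{V(2-t)} .
\end{equation}
Note that $Q=1+O(|V-1|/(2-t))$ where $|V-1|\le\frac12$.

\begin{lemma}\label{slope}
Let $V$ be a profile, $u:=w_V^*$, and let $I\subset(0,2)$ be an open interval. If $\psi_V\ge b_1\psi$ on $I$ for some $b_1>0$, then $u$ is locally Lipschitz on $\{x\ne0:u(x)\in I\}$, and almost everywhere on this set
\[
|\nabla u|\le\frac{\psi(h)}{b_1\psi(u)}\,|\nabla h| .
\]
If in addition $\psi_V\le b_2\psi$ on $I$, the opposite inequality holds with $b_2$ in place of $b_1$.
\end{lemma}

\begin{proof}
Since $\mu_V$ is continuous, $\mu_V(u(r))=|B_r|$ whenever $u(r)>0$. So, for $0<r_1<r_2$ with $u(r_2)>0$,
\[
\int_{u(r_2)}^{u(r_1)}\psi_V(t)\,dt=|B_{r_2}|-|B_{r_1}|=\int_{h(r_2)}^{h(r_1)}\psi(t)\,dt .
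\]
The lower bound on $\psi_V$ shows that $u$ is continuous at every $r$ with $u(r)\in I$, and then that it is Lipschitz near such points. The inequalities follow by taking difference quotients.
\end{proof}

\section{The iteration}

\subsection{Reduction to profiles}
From now on $f\in L^p(\R^n)$ is nonnegative and, by homogeneity, we assume that $\int f^p\,dx=|\Sp^n|$. Let $f_k$ be given by \eqref{iter}, and let $F_k$ be its lift. For $k\ge1$ the function $F_k$ depends only on $\xi_{n+1}$, and we regard it as a function on $(-1,1)$. Recalling that $m=n/p$, we set
\[
V_k:=F_k^{1/m},\qquad u_k:=f_k^{1/m}=hV_k(s),\qquad w_k:=(Uf_k)^{1/m}=w_{V_k}.
\]
Each $V_k$ is a normalized profile in $\ZZ$. Since the rearrangement commutes with powers,
\[
V_{k+1}=TV_k\qquad(k\ge1),
\]
whatever the value of $p$. We shall use the theorem of Carlen and Loss only for $p=n$ and symmetric decreasing data. For such data the direction of the quarter turn is immaterial, and the statement is the following.

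\begin{theorem}[\cite{CL}; see also {\cite[Theorem 4.6]{LL}}]\label{CLthm}
If $V\in\ZZ$ is normalized, then $T^kV\to1$ in $L^n(\nu)$.
\end{theorem}

\subsection{Convergence in Lebesgue norms}
Define
\[
q:=\sup\{r\ge p:F_1\in L^r\}\in[p,\infty],\qquad \beta:=2^{-n(q-p)/p^2}\in[0,1].
\]
We can now state our main result.

\begin{theorem}\label{main}
Let $n\ge2$ and $1\le p<\infty$, and let $f$ be as above.
\begin{itemize}
\item[i)] If $F_1\le M$, then
\[
\|F_k-1\|_\infty\le C(n,p)\,n^{k_0-k}\qquad\text{for all }k\ge k_0:=2+\tfrac pn\log_2M .
\]
Moreover, there are $\gamma=\gamma(f)\in\R$ and $C_f>0$ such that
\[
\|F_k-1-\gamma(-n)^{-k}P\|_\infty\le C_f\Big(\frac9{10n}\Big)^k\qquad\text{for all }k\ge1 .
\]
There exist data with smooth lift for which $\gamma\ne0$.
\item[ii)] If $\beta<1/n$, then $(-n)^k(F_k-1)\to\gamma P$ in $L^p$ for some $\gamma\in\R$.
\item[iii)] If $\beta\ge1/n$, then $\displaystyle\limsup_{k\to\infty}\|f_k-h^m\|_{L^p(\R^n)}^{1/k}=\beta$.
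\end{itemize}
\end{theorem}

The hypotheses can be checked on the initial datum.

\begin{corollary}
The sequence $f_k$ converges exponentially fast in $L^p(\R^n)$ if and only if $F_1\in L^r$ for some $r>p$. This holds whenever
\[
\int_{\R^n}f^r\,(1+|x|^2)^{n(r/p-1)}\,dx<\infty\qquad\text{for some }r>p .
\]
If $f\le Mh^m$, then $F_1\le M$.
\end{corollary}

\begin{proof}
The first assertion follows from ii) and iii), and the last one from the monotonicity of the iteration. For the second, note that $(U\min\{f,\lambda h^m\})^*\le\min\{f_1,\lambda h^m\}$. Taking $L^p$ norms we get
\[
\int_{\Sp^n}(F_1^p-\lambda^p)_+\le\int_{\Sp^n}(F_0^p-\lambda^p)_+\qquad\text{for every }\lambda>0 .
\]
Integration in $\lambda$ gives $\|F_1\|_{L^r(\Sp^n)}\le\|F_0\|_{L^r(\Sp^n)}$. The integral in the statement is a multiple of $\|F_0\|_{L^r(\Sp^n)}^r$.
\end{proof}

To prove Theorem \ref{main}, we first obtain estimates which are uniform on the class
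\[
\KK:=\{V\in\ZZ:\ V\text{ is normalized and }V\le\Lambda\},\qquad\Lambda:=2(4c_n+1).
\]
Note that $T\KK\subset\KK$.

\begin{proposition}\label{unif}
\begin{itemize}
\item[i)] If $V\in\ZZ$ is normalized, then $T^kV\to1$ uniformly on $(-1,s_0]$ for every $s_0<1$.
\item[ii)] There is $k_1=k_1(n)$ such that $\|T^{k_1}V-1\|_\infty\le\e_1$ for all $V\in\KK$. In particular, $\|T^kV-1\|_\infty\le Cn^{-k}$ for all $V\in\KK$ and $k\ge0$.
\item[iii)] For every $\theta>1/n$ and $A>1$ there is $C=C(n,\theta,A)$ such that
\[
\|T^kV-1\|_\infty\le C\big(\theta^k\|V^n-1\|_1+A^{-k}\big)\qquad\text{for all }V\in\KK\text{ and }k\ge0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $W\in\ZZ$ the function $(1+s)W(s)$ is monotone. Therefore, for any sequence in $\ZZ$, convergence to $1$ in $L^n(\nu)$ implies uniform convergence on compact subsets of $(-1,1)$. Assertion i) now follows from Theorem \ref{CLthm} and Lemma \ref{poles}.

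By Helly's theorem and dominated convergence, $\KK$ is compact in $L^n(\nu)$. By \eqref{nonexp}, the functions $V\mapsto\|T^kV-1\|_n$ are continuous on $\KK$ and nonincreasing in $k$. They tend to zero pointwise, hence uniformly by Dini's theorem. So, given $\e$ and $\delta$, Lemma \ref{poles} applies to $T^kV$ for all $V\in\KK$ once $k$ is large. The number $L:=\lim_k\sup_{V\in\KK}\|T^kV\|_\infty\le\Lambda$ thus satisfies
\[
L\le e^{C\delta}\max\{1+\e,L/2\}
\]
for all $\e$ and $\delta$, which forces $L\le1$. With the lower bound of the same lemma, this shows that $\|T^kV-1\|_\infty\to0$ uniformly on $\KK$. Proposition \ref{local} completes the proof of ii).

For iii), set $d:=\|V^n-1\|_1\le2$ and $\sigma_k:=\|T^kV-1\|_\infty$. By \eqref{nonexp} with $p=1$,
\[
\|T^kV-1\|_1\le\|(T^kV)^n-1\|_1\le d .
\]
Using \eqref{two} three times and then Lemma \ref{spec}, we get
\[
\sigma_{k+6}\le\|K^6(T^kV-1)\|_\infty+C\sigma_k^{5/4}\le Cd+C\sigma_k^{5/4}\qquad(k\ge k_1).
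\]
We start from $\sigma_k\le Cn^{-k}$ and apply this inequality $N$ times. The result is $\sigma_{k+6N}\le C_N(d+n^{-(5/4)^Nk})$. Since $N$ is arbitrary, for every $A'>1$ we have
\[
\sigma_k\le C_{A'}\big(d+(A')^{-k}\big)\qquad(k\ge0).
\]
On the other hand, Proposition \ref{local} gives $\sigma_k\le Cn^{i-k}\sigma_i$ for $k\ge i\ge k_1$. Choose $\eta\in(0,1)$ with $n^{\eta-1}\le\theta$, and take $i=\lceil\eta k\rceil$ and $A'=A^{1/\eta}$. This proves iii) for $k\ge k_1/\eta$. The remaining values of $k$ are covered by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof the constants may also depend on $p$, and from Step 2 on they may depend on $f$ and on the auxiliary parameters, but never on the indices. We shall use that $|V^m-1|\le C|V-1|$ for $0\le V\le\Lambda$.

\noindent{\bf Step 1.} (Bounded data)
We have $V_1\le M^{p/n}$. By \eqref{sup}, $V_{1+j}\in\KK$ for $j:=\lceil\frac pn\log_2M\rceil$, and $1+j\le k_0$. The first estimate in i) follows from Proposition \ref{unif}-ii). The second follows from Proposition \ref{local} applied to $V_{1+j+k_1}$, since $F_k-1=m(V_k-1)+O(|V_k-1|^2)$ for large $k$.

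For small $\e>0$ the profile $V:=(1+\e P)/\|1+\e P\|_n$ belongs to $\ZZ$, and $\Pi_2V=(\e+O(\e^3))P$. If $f$ has lift $V^m$, then $V_k=T^kV$. The last assertion of Proposition \ref{local} gives $\gamma(f)=m\e+O(\e^{3/2})$, which is not zero. This proves i).

\noindent{\bf Step 2.} (The lower bound)
Let $\delta_k:=\|F_k-1\|_p=|\Sp^n|^{-1/p}\|f_k-h^m\|_{L^p(\R^n)}$ and $\rho:=\limsup_k\delta_k^{1/k}\le1$. For $z>0$ and $G\ge0$ we have
\[
G^{1+z}=z(1+z)\int_0^\infty t^{z-1}(G-t)_+\,dt .
\]
Taking $G=V_1^n=F_1^p$, we see that $F_1\in L^{p(1+z)}$ if and only if $\sum_k2^{nzk}\tau(V_1,2^k)<\infty$. By the root test,
\begin{equation}\label{root}
\limsup_{k\to\infty}\tau(V_1,2^k)^{1/(pk)}=\beta .
\end{equation}
Where $F_k\ge2$ we have $(F_k-1)^p\ge2^{-p}F_k^p$. Thus, by \eqref{taillow},
\[
\delta_k^p\ge2^{-p}\,\tau(V_k,2^{p/n})\ge2^{-p}\,\tau\big(V_1,2^{k-1}(2^{p/n}+c_n)\big).
\]
Together with \eqref{root}, this gives $\rho\ge\beta$.

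\noindent{\bf Step 3.} (The upper bound)
Let $\tau_j:=\tau(V_j,\Lambda/2)$. By \eqref{tailup}, $\tau_j\le\tau(V_1,2^{j-1})$. So $\tau_j\to0$ and $\limsup_j\tau_j^{1/(pj)}\le\beta$. As soon as $\tau_j\le\frac12$, the profile
\[
W_j:=(1-\tau_j)^{-1/n}\min\{V_j,\Lambda/2\}
\]
belongs to $\KK$. Since $(y_1-y_2)^p\le y_1^p-y_2^p$ for $y_1\ge y_2\ge0$, the truncation changes $F_j=V_j^m$ by at most $\tau_j^{1/p}$ in $L^p$. The normalization changes it by $1-(1-\tau_j)^{1/p}\le\tau_j^{1/p}$. By \eqref{nonexp},
\begin{equation}\label{shadow}
\|F_{j+i}-(T^iW_j)^m\|_p\le2\tau_j^{1/p}\qquad\text{for all }i\ge0 .
\end{equation}
H\"older's inequality gives $\|W_j^n-1\|_1\le2p\|W_j^m-1\|_p\le2p(\delta_j+2\tau_j^{1/p})$. Hence, by Proposition \ref{unif}-iii), for any $\theta\in(1/n,1)$ and $A>1$,
\begin{equation}\label{trunc}
\|T^iW_j-1\|_\infty\le C\big(\theta^i(\delta_j+\tau_j^{1/p})+A^{-i}\big).
\end{equation}
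Combining \eqref{shadow} and \eqref{trunc}, we obtain
\[
\delta_{j+i}\le C\big(\tau_j^{1/p}+\theta^i\delta_j+A^{-i}\big).
\]
Fix $\eta>0$, take $j=\lfloor k/(1+\eta)\rfloor$ and $i=k-j$, and let $k\to\infty$. We find $\rho^{1+\eta}\le\max\{\beta,\theta^\eta\rho,A^{-\eta}\}$, and the last term can be dropped because $A$ is arbitrary. If $\rho>\theta$, then $\rho^{1+\eta}>\theta^\eta\rho$, so $\rho^{1+\eta}\le\beta$. Letting $\eta\to0$ and $\theta\to1/n$, we conclude that
\begin{equation}\label{upper}
\rho\le\max\{\beta,1/n\}.
\end{equation}
With Step 2, this proves iii).

\noindent{\bf Step 4.} (The asymptotic profile)
Assume $\beta<1/n$. Choose $\beta'\in(\beta,1/n)$, then $\eta\in(0,\frac12)$, and then $\theta>1/n$, so that
\begin{equation}\label{choice}
(\beta')^{1-2\eta}<\frac1n,\qquad \theta\Big(\frac9{10}\Big)^\eta<\frac1n,\qquad\theta^2<\frac1n .
\end{equation}
We have $\tau_j^{1/p}\le C(\beta')^j$ and, by \eqref{upper}, $\delta_j\le C\theta^j$. For large $k$ set $\ell:=\lfloor\eta k\rfloor$ and $j:=k-2\ell$. Estimate \eqref{trunc} with $A=\theta^{-1/\eta}$ gives
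\[
\|T^\ell W_j-1\|_\infty\le C\theta^{k-\ell}.
\]
We apply Proposition \ref{local} to $T^\ell W_j$, for $\ell$ and for $\ell+1$ steps. It provides a number $b_k$, with $|b_k|\le C\theta^k$, such that
\[
\|T^{2\ell+i}W_j-1-b_k(-n)^{-i}P\|_\infty\le C\theta^k\Big(\frac9{10}\Big)^\ell\qquad(i=0,1).
\]
Raising to the power $m$ multiplies the main term by $m$ and adds an error of order $\theta^{2k}$. By \eqref{shadow} and \eqref{choice} there is then $\vartheta<1$ such that
\[
\|F_{k+i}-1-m\,b_k(-n)^{-i}P\|_p\le C(\vartheta/n)^k\qquad(i=0,1).
\]
So the functions $G_k:=(-n)^k(F_k-1)$ satisfy $\|G_{k+1}-G_k\|_p\le C\vartheta^k$, and their distance from the line $\R P$ tends to zero. This proves ii).
\end{proof}

\subsection{Convergence in energy}
Let $0<\alpha\le1$ with $\alpha<n/2$, and take $p=2n/(n-2\alpha)$, so that $m=n/2-\alpha$. The Hilbert space $\dot H^\alpha$ consists of the functions $f\in L^p(\R^n)$ for which
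\[
[f]^2:=\int|\nabla f|^2\,dx\quad(\alpha=1),\qquad
[f]^2:=\iint\frac{|f(x)-f(x')|^2}{|x-x'|^{n+2\alpha}}\,dx\,dx'\quad(\alpha<1)
\]
is finite. We recall the following classical facts. The norm $[f]$ is equivalent to the $H^\alpha(\Sp^n)$ norm of the lift, and $[Uf]=[f]$. The function $h^m$ is an optimizer in the sharp Sobolev inequality $[f]^2\ge S\|f\|_{L^p}^2$ (see \cite{Lieb,Be}). Finally, $[f^*]\le[f]$ (see \cite{AL,Ba}).

\begin{theorem}\label{energy}
Let $n\ge2$, and let $\alpha$, $p$ and $f$ be as above.
\begin{itemize}
\item[i)] If $f\in\dot H^\alpha$, then $[f_k-h^m]\to0$.
\item[ii)] If $n\ge3$ and $F_1$ is bounded, then for large $k$ we have $f_k\in\dot H^\alpha$ and $[f_k-h^m]\le C_f\,n^{-k}$. No regularity of $f$ is needed.
\end{itemize}
\end{theorem}

The rate in ii) is optimal, by the Sobolev inequality and Theorem \ref{main}-i). Part i) has the following consequence, which says that the whole Sobolev deficit is dissipated by the rearrangements.

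\begin{corollary}
For every nonnegative $f\in\dot H^\alpha$,
\[
[f]^2-S\|f\|_{L^p}^2=\sum_{k=0}^\infty\big([Uf_k]^2-[(Uf_k)^*]^2\big).
\]
\end{corollary}

\begin{proof}
The $k$-th term equals $[f_k]^2-[f_{k+1}]^2$. With our normalization, $[f_k]^2\to[h^m]^2=S\|f\|_{L^p}^2$.
\end{proof}

In the proof of Theorem \ref{energy} we shall use an elementary inequality. If $\varphi\in\dot H^\alpha$, if $\zeta$ is bounded and Lipschitz, and if $D:=\{\varphi>\zeta\}$ has finite measure, then
\begin{equation}\label{cut}
[(\varphi-\zeta)_+]\le[\varphi]+C(n,\alpha)\,\|\zeta\|_{W^{1,\infty}}|D|^{1/2}.
\end{equation}
For $\alpha=1$ this is the chain rule. For $\alpha<1$, the increment of $(\varphi-\zeta)_+$ between $x$ and $x'$ is at most
\[
|\varphi(x)-\varphi(x')|+|\zeta(x)-\zeta(x')|\big(1_D(x)+1_D(x')\big).
\]
Since $\int|\zeta(x)-\zeta(x')|^2|x-x'|^{-n-2\alpha}dx'\le C\|\zeta\|_{W^{1,\infty}}^2$, Minkowski's inequality gives \eqref{cut}.

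\begin{proof}[Proof of Theorem \ref{energy}]
The constants may now depend on $\alpha$. In Steps 1--4 we prove i), by estimating separately the energy carried by the low, the high and the intermediate levels of $f_k$.

\noindent{\bf Step 1.} (Slopes away from the origin)
Fix $\eta>0$ and $\delta\in(0,1)$. In \eqref{ratio}, with $V=V_k$, we restrict the integral to $|\omega|\le1-\delta$, where also $|a|\le1-\delta$. By Proposition \ref{unif}-i), on this range the integrand converges to $(1-\omega^2)^{(n-3)/2}$, uniformly in $\omega$ and in $t\in(0,2-\eta]$. Since $\delta$ is arbitrary,
\[
\liminf_{k\to\infty}\ \inf_{0<t\le2-\eta}\frac{\psi_{V_k}(t)}{\psi(t)}\ge1 .
\]
For fixed $r>0$ we have $u_k/h\to1$ uniformly outside $B_r$. On this set, therefore, $u_k$ stays away from $2$ and $\psi(h)/\psi(u_k)\to1$ uniformly. By Lemma \ref{slope}, for large $k$ the function $u_k$ is locally Lipschitz on $\{|x|>r\}$, and
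\begin{equation}\label{grad}
|\nabla u_k|\le(1+o(1))|\nabla h|,\qquad|\nabla f_k|\le(1+o(1))|\nabla h^m|\qquad\text{a.e. on }\{|x|>r\}.
\end{equation}
Here $o(1)$ depends on $r$ but not on $x$. In particular, for large $k$ the profiles $V_k$ are uniformly Lipschitz on $[-\frac12,\frac12]$.

\noindent{\bf Step 2.} (High levels)
Set $N_k(t):=[(f_k-t^m)_+]$. This is a nonincreasing function of $t$, and by dominated convergence it tends to zero as $t\to\infty$. By the rearrangement inequality,
\begin{equation}\label{PS}
N_{k+1}(t)\le[(w_k^m-t^m)_+].
\end{equation}
We claim that $N_k(5/2)\to0$.

Let
\[
J(x):=\frac{h(x)}{1+a(x)}=\frac2{|x+e_n|^2}.
\]
Fix $a_0\in(\frac12,1)$ so close to $1$ that $J\le\frac23$ and $h\le\frac43$ on $\Omega:=\{a>a_0\}$. Choose $k_2$ such that $V_k\le\frac54$ on $(-1,a_0]$ for all $k\ge k_2$. For such $k$ and for $t\ge\frac53$, define
\[
\varphi:=U\big((f_k-(\tfrac32t)^m)_+\big)=\big(w_k^m-(\tfrac32tJ)^m\big)_+,\qquad
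\zeta:=t^m\big(1-(\tfrac32J)^m\big)_+ .
\]
We have $[\varphi]=N_k(\frac32t)$ and $\|\zeta\|_{W^{1,\infty}}\le Ct^m$. The function $\varphi$ vanishes outside $\Omega$, because $(1+a)V_k(a)\le\frac52\le\frac32t$ there. On $\Omega$ we have $\frac32J\le1$. Hence
\[
(\varphi-\zeta)_+=1_\Omega\,(w_k^m-t^m)_+\qquad\text{on }\R^n,
\]
and \eqref{cut} yields
\begin{equation}\label{polar}
[1_\Omega(w_k^m-t^m)_+]\le N_k(\tfrac32t)+CE_k(t),\qquad E_k(t):=t^m\,|\Omega\cap\{w_k>t\}|^{1/2}.
\end{equation}
By Chebyshev's inequality, $E_k(t)\le Ct^{m-n/2}=Ct^{-\alpha}$. Moreover $E_k(t)\to0$ as $k\to\infty$ for each $t\ge\frac53$, since $w_k\to h$ in $L^n(\R^n)$ and $h\le\frac43$ on $\Omega$.

If $t\ge\frac52$, then $\{w_k>t\}\subset\Omega$. So \eqref{PS} and \eqref{polar} give $N_{k+1}(t)\le N_k(\frac32t)+CE_k(t)$. With $t_i:=\frac52(\frac32)^i$, iteration gives
\[
N_k(\tfrac52)\le N_{k_2}(t_{k-k_2})+C\sum_{i=0}^{k-k_2-1}E_{k-1-i}(t_i).
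\]
The first term tends to zero. The sum tends to zero by dominated convergence, as $\sum_it_i^{-\alpha}<\infty$. This proves the claim.

\noindent{\bf Step 3.} (Intermediate levels)
Let $0<\eta\le\frac1{50}$ and $t:=2-\eta$. We split $(w_k^m-t^m)_+$ into its restrictions to $\Omega$ and to $\R^n\setminus\Omega$. Since $\frac32t\ge\frac52$, the norm of the first part tends to zero, by \eqref{polar} and Step 2.

For large $k$ we have $w_k\le(1+\eta)h$ outside $\Omega$. The second part therefore vanishes outside $B_{\sqrt{2\eta}}\subset B_{1/5}$. On $B_{1/4}$ we have $|a|\le\frac12$, so by Step 1 the functions $w_k^m$ are uniformly bounded and uniformly Lipschitz there. By \eqref{cut} with $\varphi=0$, the second part has norm at most $C\eta^{n/4}$. In view of \eqref{PS},
\begin{equation}\label{mid}
\limsup_{k\to\infty}N_k(2-\eta)\le C\eta^{n/4}.
\end{equation}

\noindent{\bf Step 4.} (Low levels and conclusion of i))
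Let $\ell_k:=\min\{f_k,(2-\eta)^m\}$, and choose $r>0$ with $h(2r)>2-\eta$. For large $k$ the function $\ell_k$ is constant on $B_{2r}$. By \eqref{grad}, $|\nabla\ell_k|\le(1+o(1))|\nabla h^m|$ almost everywhere in $\R^n$. Both functions are radial and $h^m$ is radially decreasing, so we also have
\[
|\ell_k(x)-\ell_k(x')|\le(1+o(1))\,|h^m(x)-h^m(x')|\qquad\text{for all }x,x'.
\]
Thus $\limsup_k[\ell_k]\le[h^m]$. Since $[f_k]\le[\ell_k]+N_k(2-\eta)$, estimate \eqref{mid} and the arbitrariness of $\eta$ give
\[
\limsup_{k\to\infty}\,[f_k]\le[h^m].
\]
The sequence $f_k$ is bounded in $\dot H^\alpha$ and converges to $h^m$ in $L^p$. Hence it converges weakly in $\dot H^\alpha$, and by the last inequality it converges strongly.

\noindent{\bf Step 5.} (Proof of ii))
Let $k$ be large and $\e:=\|V_{k-1}-1\|_\infty$, so that $\e\le C_f\,n^{-k}$ by Theorem \ref{main}-i). We may assume $\e>0$. We regard $V_j$ as the radial function $u_j/h$ on $\R^n$, and we take $j\in\{k,k+1\}$.

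Since $n\ge3$, the integrand in \eqref{ratio} is nondecreasing in $Q$. Bounding $Q$ from above and from below by constants, we obtain
\[
\frac{\psi_{V_{j-1}}(t)}{\psi(t)}=1+O\Big(\frac\e{2-t}\Big)\qquad\text{for }0<t\le2-C\e .
\]
Let $A$ be a large dimensional constant. For $|x|\ge A\sqrt\e$ we have $2-h\ge A^2\e$. Hence $2-u_j\ge\frac12(2-h)$ and $\psi(h)/\psi(u_j)=1+O(\e/(2-h))$. By Lemma \ref{slope},
\[
|\nabla u_j-\nabla h|\le C\e\,\frac{|\nabla h|}{2-h}\qquad\text{a.e. on }\{|x|>A\sqrt\e\}.
\]
As $|\nabla h|=h^2|x|$ and $2-h=h|x|^2$, this implies
\begin{equation}\label{outer}
|\nabla V_j|\le\frac{C\e}{|x|}\qquad\text{a.e. on }\{|x|>A\sqrt\e\}.
\end{equation}
In particular, the profile $V_k$ is Lipschitz on $[-\frac12,\frac12]$ with constant $C\e$.

Now let $t_0:=(1-\e)h(2A\sqrt\e)$. Since $w_k\le(1+\e)h$, the set $\{w_k>t_0\}$ is contained in $B_{A'\sqrt\e}$ for a dimensional constant $A'$. On $B_{2A'\sqrt\e}$ we have $|\nabla w_k|\le C(|x|+\e)\le C\sqrt\e$. So $(w_k-t_0)_+$ is Lipschitz on $\R^n$ with constant $C\sqrt\e$, and the same is true of its rearrangement $(u_{k+1}-t_0)_+$. On $B_{2A\sqrt\e}$ we have $u_{k+1}\ge(1-\e)h>t_0$, and therefore $|\nabla V_{k+1}|\le C\sqrt\e$. Together with \eqref{outer}, this bounds the Dirichlet integral of $V_{k+1}$ on the sphere:
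\[
\int_{\R^n}|\nabla V_{k+1}|^2h^{n-2}\,dx\le C\e^{1+n/2}+C\e^2\int_{\R^n}\frac{h^{n-2}}{|x|^2}\,dx\le C\e^2 .
\]
The last integral is finite because $n\ge3$.

Since a point has zero capacity, we conclude that $\|V_{k+1}-1\|_{H^1(\Sp^n)}\le C\e$. By the chain rule the same bound holds for $F_{k+1}-1=V_{k+1}^m-1$. Finally,
\[
[f_{k+1}-h^m]\le C\|F_{k+1}-1\|_{H^\alpha(\Sp^n)}\le C\|F_{k+1}-1\|_{H^1(\Sp^n)}\le C_f\,n^{-k}.\qedhere
\]
\end{proof}

\end{document}
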